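\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\intt}{int}
\newcommand{\X}{\mathfrak X}
\newcommand{\M}{\mathcal M}
\newcommand{\Cr}{\mathrm C}
\newcommand{\W}{\mathrm W}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lp}{\ell_{\mathbb P}}
\theoremstyle{definition}
\newtheorem{point}{}[section]
\newtheorem{remark}[point]{Remark}
\newtheorem{example}[point]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[point]{Lemma}
\newtheorem{cor}[point]{Corollary}
\newtheorem{theorem}[point]{Theorem}
\title{The convergence radius of the Magnus expansion on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
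\begin{document}

\begin{abstract}
We determine, for every complex Banach space, the sharp bound on the cumulative operator norm which guarantees convergence of the Magnus expansion. It is the Birkhoff min--max width of the projective space of the Banach space, taken in the quotient Finsler metric.

The bound always lies in $[2,\pi]$. It equals $\pi$ only for Hilbert spaces, and it exceeds $2$ exactly for super-reflexive spaces. For infinite dimensional $L^p$ spaces, $1<p<\infty$, it is $2\pi(p-1)^{1/p}/(p\sin(\pi/p))$. These consequences also hold over the reals. The starting point is a topological condition which is necessary and sufficient for the stable convergence of an individual Magnus expansion. For matrices, it gives a corrected form of a conjecture of Moan and Niesen.
\end{abstract}
\maketitle

\section*{Introduction}
The expansion of Magnus \cite{M} represents the solution of $U'=\phi(t)U$ as the exponential of a series. The basic question about its convergence is how large the cumulative norm $\int\|\phi\|$ is allowed to be; see Blanes, Casas, Oteo, Ros \cite{BCOR} for a survey. Lakos \cite{L2} studies this in detail for operators on Hilbert spaces. Here we answer it for operators on arbitrary complex Banach spaces.

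\textbf{Introduction to the Banach space operator setting.}
Two sharp constants are well known. In general Banach algebras, the convergence radius is $2$, see Moan, Oteo \cite{MO} and Lakos \cite{L1}. For Hilbert space operators it is $\pi$, by Moan, Niesen \cite{MN} and Casas \cite{Ca}; the geometric part of this result goes back to Sch\"affer \cite{S1}. In \cite{L2}, the Hilbert space theorem is derived from the logarithmic length $\int|\mathrm dx|/|x|$ of the solution curves.

Much less is known between these two cases. Lakos \cite{L1A} asks how far the improvement from $2$ to $\pi$ extends beyond Hilbert spaces, and proves that certain uniform convexity conditions, valid on $L^p$ spaces, push the radius above $2$. In \cite{L1E} he proves the same for finite dimensional algebras, and asks whether $2\times2$ matrices admit counterexamples of cumulative norm below $\pi$. These estimates are not claimed to be sharp. As far as we know, the radius has not been determined for any uniformly convex space other than the Hilbert spaces.

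The proofs in \cite{MN}, \cite{Ca}, \cite{L2} keep the spectrum away from a fixed branch cut of the logarithm. This is a sufficient condition only. Moan and Niesen \cite{MN} conjecture that the true cause of divergence is a collision of two eigenvalues which together have encircled the origin. An example in \cite[Section 6.2]{L2} shows that their formulation cannot be taken literally.

We keep the logarithmic length and the analytic continuation in a scalar parameter from these works, but we use no branch cut. An eigenvector of the time-ordered exponential traces a closed curve in projective space. We show that the only obstruction to convergence is that a family of such curves may sweep out a non-contractible sphere. Sweepouts are due to Birkhoff \cite{Bi}. The metric we use is the complex version of the quotient Finsler metric of Faifman \cite{F}, which is in turn a relative of Sch\"affer's girth \cite{S2}.

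\textbf{Outline of content.}
In Section \ref{sec:spec} we characterize those $\phi$ whose Magnus expansion converges and remains convergent under small perturbations (Theorem \ref{th:crit}). Section \ref{sec:width} introduces the width $\W(\X)$ of a complex Banach space $\X$. In Section \ref{sec:main} we prove the main result, Theorem \ref{th:main}: the convergence radius $\Cr(\X)$ for operators on $\X$ is
\[\Cr(\X)=\W(\X)\equiv\inf_{\text{sweepouts }(x_s)}\ \max_s\int_0^1\frac{\dist(x_s'(t),\mathbb Cx_s(t))}{|x_s(t)|}\dd t.\]

The rest of the paper applies this formula. In Section \ref{sec:Lp} we show that for infinite dimensional $L^p$ spaces, $1<p<\infty$, the radius is
\[\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}.\]
In Section \ref{sec:ext} we prove that $2\leq\Cr(\X)\leq\pi$, and that
\[\Cr(\X)=\pi\iff\X\text{ is a Hilbert space},\qquad \Cr(\X)>2\iff\X\text{ is super-reflexive}.\]
Thus the usual criterion $\int\|\phi\|<\pi$ fails for every operator norm which is not induced by a scalar product. Section \ref{sec:real} carries these results over to real spaces and answers the question from \cite{L1E}.

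\textbf{Notation and terminology.}
$\X$ is a Banach space of dimension at least $2$, complex except in Section \ref{sec:real}. Norms of vectors and functionals are denoted by $|\cdot|$, and the operator norm on $\mathcal B(\X)$ by $\|\cdot\|$. We write $v\otimes g$ for the operator $y\mapsto g(y)v$.

Let $\M$ be the space of Bochner integrable functions $\phi:[0,1]\to\mathcal B(\X)$, with the cumulative norm $\|\phi\|_1=\int\|\phi\|$. Let $\M_L=\{\phi:\|\phi\|_1<L\}$. We denote by $U(\phi,t)$ the solution of $\partial_tU=\phi(t)U$ with $U(\phi,0)=\Id$. The time-ordered exponential $U(\phi)=U(\phi,1)$ is an entire function of $\phi$. The Magnus terms are defined by
\[\log U(z\phi)=\sum_{k=1}^\infty z^k\mu_k(\phi)\qquad\text{for small }z.\]
They are continuous homogeneous polynomials on $\M$. The Magnus expansion is the series $\sum_k\mu_k(\phi)$. If it converges, its sum $\mu(\phi)$ satisfies $\exp\mu(\phi)=U(\phi)$, by Abel's theorem. We put
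\[\Cr(\X)=\sup\{L:\text{the Magnus expansion converges for every }\phi\in\M_L\}.\]
We use the elementary estimates
\begin{equation}\label{eq:basic}
\begin{gathered}
\|U(\phi,t)^{\pm1}\|\leq\e^{\|\phi\|_1},\qquad \|\mu_k(\phi)\|\leq2(2\|\phi\|_1)^k,\\
\|U(\phi)-U(\psi)\|\leq\e^{\|\phi\|_1+\|\psi\|_1}\|\phi-\psi\|_1 .
\end{gathered}
\end{equation}
The second one is Cauchy's estimate at cumulative norm $\frac12$; in particular, $\Cr(\X)>0$.

A branch of $\log$ on an open, possibly disconnected, set in $\mathbb C\setminus\{0\}$ is a continuous function $l$ with $\e^{l(\nu)}=\nu$. It is holomorphic, and we apply it to operators by the holomorphic functional calculus.

\section{The spectral criterion for the Magnus expansion}\label{sec:spec}

We call $\phi\in\M$ \emph{stable} if the Magnus expansion converges for every $\psi$ in a neighborhood of $\phi$. Every element of $\M_{\Cr(\X)}$ is stable. Consider the compact set
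\[\Sigma(\phi)=\{(z,\nu)\in\mathbb C^2:|z|\leq1,\ \nu\in\spec U(z\phi)\}.\]
A \emph{logarithm} on a subset of $\mathbb C^2$ is a continuous function $l$ with $\e^{l(z,\nu)}=\nu$. A logarithm on a compact set extends to a logarithm on an open neighborhood: take any continuous extension $\tilde l$, and use $\tilde l+\log(\nu\e^{-\tilde l})$ where $|\nu\e^{-\tilde l}-1|<1$.

\begin{theorem}\label{th:crit}
$\phi$ is stable if and only if there is a logarithm on $\Sigma(\phi)$.

In that case there is a branch $l_\phi$ of $\log$ on a neighborhood of $\spec U(\phi)$ such that, for all $\psi$ near $\phi$, the Magnus expansion of $\psi$ converges absolutely and
\begin{equation}\label{eq:calc}\mu(\psi)=l_\phi(U(\psi)).\end{equation}
\end{theorem}
\begin{proof}
Let $l$ be a logarithm on $\Sigma(\phi)$, extended to an open neighborhood $N$. We may assume that $l(0,1)=0$. The spectrum is upper semicontinuous. Hence there is $r>1$ such that $\{z\}\times\spec U(z\psi)\subset N$ for $|z|\leq r$ and $\psi$ near $\phi$. Apply the branch $l(z,\cdot)$ to $U(z\psi)$. As $l$ is locally independent of $z$, the result is holomorphic in $|z|<r$. For small $z$ it is the principal logarithm of $U(z\psi)$. So its Taylor series is $\sum z^k\mu_k(\psi)$, and this converges absolutely at $z=1$. We obtain stability, and \eqref{eq:calc} with $l_\phi=l(1,\cdot)$.

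Conversely, let $\phi$ be stable. Then $r\phi$ is stable for some $r>1$. Let $\chi\in\M$. The functions $w\mapsto\frac1k\log\|\mu_k(\phi+w\chi)\|$ are subharmonic, and locally uniformly bounded above by \eqref{eq:basic}. For $w$ in a small disk around $0$, their upper limit is at most $-\log r$. By Hartogs' lemma,
\[M(z,w)=\sum_{k=1}^\infty z^k\mu_k(\phi+w\chi)\]
is holomorphic for $|z|<r$ and $w$ in this disk. By analytic continuation,
\begin{equation}\label{eq:expM}\exp M(z,w)=U(z\phi+zw\chi).\end{equation}
The function $M(z)=M(z,0)$ does not depend on $\chi$.

Fix $0<|z|\leq1$ and $B\in\mathcal B(\X)$, and choose $\chi(t)=U(z\phi,t)BU(z\phi,t)^{-1}$. Differentiating \eqref{eq:expM} at $w=0$, and cancelling $U(z\phi)$, we find
\[h(\ad M(z))\,\partial_wM(z,0)=zB,\qquad\text{where }h(\zeta)=\frac{1-\e^{-\zeta}}\zeta.\]
Therefore the operator $h(\ad M(z))$ on $\mathcal B(\X)$ is surjective for $0<|z|\leq1$. For $z=0$ it is the identity.

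Among the surjective operators, the invertible ones form an open and closed set. Indeed, if $T_n\to T$, the $T_n$ are invertible and $T$ is surjective, then $T^*$ is bounded below; so $\|T_n^{-1}\|$ is bounded, and $T$ is invertible. Consequently, $h(\ad M(z))$ is invertible for all $|z|\leq1$. That is, $\spec(\ad M(z))$ contains no nonzero element of $2\pi\ii\mathbb Z$.

By Lumer, Rosenblum \cite{LR}, for any $M\in\mathcal B(\X)$ the spectrum of $\ad M$ on $\mathcal B(\X)$ is the difference set $\spec M-\spec M$. Hence $\exp$ is injective on each $\spec M(z)$. So $(z,\lambda)\mapsto(z,\e^\lambda)$ is a continuous bijection from the compact set $\{(z,\lambda):|z|\leq1,\ \lambda\in\spec M(z)\}$ onto $\Sigma(\phi)$. Its inverse provides a logarithm.
\end{proof}

Let $\phi$ be stable and $\nu\in\spec U(\phi)$. By \eqref{eq:calc} and the spectral mapping theorem, exactly one logarithm of $\nu$ belongs to $\spec\mu(\phi)$. We denote it by $l(\phi,\nu)$. As $l(\psi,\nu)=l_\phi(\nu)$ for $\psi$ near $\phi$, we see that
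\begin{equation}\label{eq:cont}l(\phi,\nu)\text{ is jointly continuous, and }l(0,1)=0.\end{equation}

\begin{cor}\label{cor:MN}
Let $\dim\X<\infty$. Then $\phi$ fails to be stable if and only if, for some $|z|\leq1$, there are continuous functions $\nu_1(s),\nu_2(s)\in\spec U(sz\phi)$, $s\in[0,1]$, such that $\nu_1(1)=\nu_2(1)$ and the closed curve $\nu_1/\nu_2$ has nonzero winding number around $0$.
\end{cor}
\begin{proof}
Such a pair clearly excludes a logarithm on $\Sigma(\phi)$. Assume that there is no such pair. Along a segment $[0,z]$ the eigenvalues can be labelled continuously (Kato \cite[II.5.2]{Ka}). Continue their logarithms from the value $0$. By assumption, coinciding eigenvalues receive the same logarithm. We obtain a logarithm on the part of $\Sigma(\phi)$ over $[0,z]$. Its extension to a neighborhood must agree with the continuation along the nearby segments $[0,z']$. Hence radial continuation defines a continuous function on $\Sigma(\phi)$.
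\end{proof}

\begin{remark}
The conjecture in \cite{MN} concerns plain convergence, follows the eigenvalues in time, and requires the collision to produce a Jordan block. However, a constant $\phi$ has a one-term Magnus expansion whatever its eigenvalues do; this is the example in \cite[Section 6.2]{L2}. Corollary \ref{cor:MN} shows that the picture of \cite{MN} is exact for stable convergence, with no condition on the Jordan form.\hfill$\triangle$
\end{remark}

\section{The width}\plabel{sec:width}

Let $\mathcal A$ be the Banach space of curves $x:[0,1]\to\X$ which are primitives of Bochner integrable functions, with the norm $|x(0)|+\int|x'|$. A \emph{loop} is a nowhere vanishing $x\in\mathcal A$ such that
\[x(1)=\nu(x)x(0)\]
for some $\nu(x)\in\mathbb C$, called the \emph{multiplier}. A loop projects to a closed curve in the projective space $\mathbb P(\X)$. Its logarithmic and projective lengths are
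\[\ell(x)=\int_0^1\frac{|x'|}{|x|}\dd t,\qquad\lp(x)=\int_0^1\frac{\dist(x',\mathbb Cx)}{|x|}\dd t.\]
Let $\Lambda\subset\mathcal A$ be the set of loops, and $\Lambda_L=\{x\in\Lambda:\ell(x)<L\}$. The functions $\nu,\ell,\lp$ are continuous on $\Lambda$.

Every loop can be written uniquely as
\begin{equation}\label{eq:chart}x(t)=(1+t(\nu-1))v+y(t),\qquad y(0)=y(1)=0.\end{equation}
The coordinates $(\nu,v,y)$ identify $\Lambda$ and $\Lambda_L$ with open subsets of a Banach space. In particular, these sets are locally path-connected. Approximating $y$, we also see that any loop is a limit of $C^1$ loops which have the same multiplier and lie in finite dimensional subspaces.

A \emph{sweepout} is a continuous path $(x_s)_{s\in[0,1]}$ in $\Lambda$ such that $x_0$ and $x_1$ are constant loops, and the closed curve $s\mapsto\nu(x_s)$ has nonzero winding number around $0$. The \emph{width} of $\X$ is
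\[\W(\X)=\inf_{\text{sweepouts}}\ \max_{s\in[0,1]}\lp(x_s).\]
Geometrically, a sweepout projects to a map from the $2$-sphere to $\mathbb P(\X)$. Up to sign, the winding number is the degree of the pulled back tautological line bundle. So $\W(\X)$ is Birkhoff's min--max length for $\mathbb P(\X)$.

\begin{lemma}\label{lem:lift}
$\W(\X)<L$ if and only if there is a sweepout in $\Lambda_L$.
\end{lemma}
\begin{proof}
One direction follows from $\lp\leq\ell$. For the other, let $x$ be a loop and $u\in L^1([0,1];\mathbb C)$. Put $x^u(t)=\exp(\int_0^tu)\,x(t)$. Then
\[\ell(x^u)=\int_0^1\frac{|x'+ux|}{|x|}\dd t\]
is convex in $u$ and continuous in $x$. Its infimum over $u$ is $\lp(x)$. Indeed, we can take for $u(t)$ the first nearly optimal term of a fixed dense sequence in $\mathbb C$. This $u$ is measurable, and it is integrable because $|u||x|\leq|x'+ux|+|x'|$.

Now take a sweepout with $\lp(x_s)<L$ for all $s$. Locally in $s$, a single $u$ gives $\ell(x_s^u)<L$, and $u=0$ works near the end points. A partition of unity yields a continuous path $u_s$ with $u_0=u_1=0$ and $\ell(x_s^{u_s})<L$. The multiplier changes by the factor $\exp\int_0^1u_s$, which does not affect the winding number.
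\end{proof}

\begin{lemma}\label{lem:local}
(a) If $T:\mathfrak Y\to\X$ is linear and $|v|\leq|Tv|\leq d|v|$, then $\W(\X)\leq d\,\W(\mathfrak Y)$.

(b) $\W(\X)$ is the infimum of $\W(F)$ over the finite dimensional subspaces $F\subset\X$.
\end{lemma}
\begin{proof}
(a) We have $\ell(Tx)\leq d\,\ell(x)$. (b) In the coordinates \eqref{eq:chart}, approximate a sweepout by a polygonal path whose vertices are finite dimensional loops.
\end{proof}

For any $\eta>0$ there is a continuous map $v\mapsto g_v$ from $\X\setminus\{0\}$ to $\X^*$ such that
\begin{equation}\label{eq:g}g_v(v)=1,\qquad|g_v|\leq(1+\eta)/|v|.\end{equation}
Near a given $v_0$ one can take $g_v=f/f(v)$, where $f$ is a norming functional of $v_0$. The conditions are convex, so a partition of unity applies.

\begin{lemma}\label{lem:control}
For any path $(x_s)$ in $\Lambda_L$ there is a path $(\phi_s)$ in $\M_L$ such that $x_s'=\phi_sx_s$, and $\phi_s=0$ whenever $x_s$ is constant. The values of $\phi_s$ have rank at most one.
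\end{lemma}
\begin{proof}
Take $\phi_s(t)=x_s'(t)\otimes g_{x_s(t)}$, with $(1+\eta)\max_s\ell(x_s)<L$.
\end{proof}

Conversely, if $\phi\in\M_L$, and $v$ is an eigenvector of $U(\phi)$, then $U(\phi,\cdot)v$ is a loop in $\Lambda_L$. Its multiplier is the eigenvalue. This has the following geometric consequence.

\begin{lemma}\label{lem:conn}
Every $x\in\Lambda_L$ can be joined to a constant loop by a path in $\Lambda_L$.
\end{lemma}
\begin{proof}
By approximation and scaling, we may assume that $\dim\X<\infty$ and $|x(0)|=1$. Choose $\phi\in\M_L$ with $x'=\phi x$. Consider the compact sets
\begin{align*}
E&=\{(s,v):s\in[0,1],\ |v|=1,\ U(s\phi)v\in\mathbb Cv\},\\
S&=\{(s,\nu):s\in[0,1],\ \nu\in\spec U(s\phi)\}.
\end{align*}
$S$ is connected, because the eigenvalues can be labelled continuously, and all of them start at $1$. The natural map $E\to S$ is a continuous surjection. Its fibers are unit spheres of complex eigenspaces, so they are connected. Hence $E$ is connected.

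The image of $E$ under $(s,v)\mapsto U(s\phi,\cdot)v$ is therefore a connected subset of $\Lambda_L$. It contains $x$ and some constant loops. As $\Lambda_L$ is locally path-connected, the statement follows.
\end{proof}

\begin{lemma}\label{lem:lambda}
If $L\leq\W(\X)$, then there is a unique continuous function $\lambda:\Lambda_L\to\mathbb C$ which vanishes on the constant loops and satisfies $\e^{\lambda(x)}=\nu(x)$.
\end{lemma}
\begin{proof}
Continue $\log\nu$ along a path given by Lemma \ref{lem:conn}. Two paths leading to different values would form a sweepout in $\Lambda_L$, contrary to Lemma \ref{lem:lift}. Continuity follows from local path-connectedness.
\end{proof}

\section{Width and time-ordered exponentials}\label{sec:main}

\begin{theorem}\label{th:main}
For every complex Banach space $\X$,
\[\Cr(\X)=\W(\X).\]
That is, the Magnus expansion converges absolutely whenever $\|\phi\|_1<\W(\X)$, and for every $L>\W(\X)$ it diverges for some $\phi\in\M_L$.
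\end{theorem}
\begin{proof}
Write $C=\Cr(\X)$. On $\M_C$ the convergence is absolute, and $l(\phi,\nu)$ is defined, by Theorem \ref{th:crit}.

Suppose that $\W(\X)<C$. Take a sweepout $(x_s)$ in $\Lambda_C$, and a path $(\phi_s)$ in $\M_C$ as in Lemma \ref{lem:control}. Then $\nu(x_s)$ is an eigenvalue of $U(\phi_s)$. By \eqref{eq:cont}, $s\mapsto l(\phi_s,\nu(x_s))$ is a continuous logarithm of $\nu(x_s)$ which vanishes at both end points. So the winding number is $0$, a contradiction.

Suppose now that $C<\W(\X)$. Fix a finite $L$ with $C<L\leq\W(\X)$, and let $\lambda:\Lambda_L\to\mathbb C$ be as in Lemma \ref{lem:lambda}. We use $\lambda$ to continue $l(\phi,\cdot)$ from the spectrum to a pseudospectrum whose size is uniform in $\phi\in\M_C$. This will extend $\mu$ to a larger ball.

\emph{Step 1: exact eigenvectors.} If $\phi\in\M_C$, and $x$ is a loop with $x'=\phi x$, then
\begin{equation}\label{eq:agree}l(\phi,\nu(x))=\lambda(x).\end{equation}
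Indeed, $x\in\Lambda_C$. By Lemma \ref{lem:conn}, there is a path $(x_s)$ in $\Lambda_C$ from a constant loop to $x_1=x$. Take $(\phi_s)$ from Lemma \ref{lem:control}. Then move from $\phi_1$ to $\phi$ along a segment, keeping $x$ fixed. On this segment the differential equation for $x$ remains true, and we stay in $\M_C$. Along the whole path, both sides of \eqref{eq:agree} are continuous logarithms of the multiplier, and both start from $0$.

\emph{Step 2: approximate eigenvectors.} Choose $\varepsilon>0$ such that
\[6\e^C\varepsilon\leq1,\qquad 6(1+C)\e^C\varepsilon\leq L-C.\]
Fix $\phi\in\M_C$, and let $T=U(\phi)$. For $\nu\in\mathbb C$ and $v\neq0$ put
\[r=\nu v-Tv,\qquad x_{\nu,v}(t)=U(\phi,t)v+tr.\]
Assume that $|r|\leq3\varepsilon|v|$, and write $x=x_{\nu,v}$. By \eqref{eq:basic}, $|x(t)|\geq\frac12\e^{-C}|v|$. So $x$ is a loop with multiplier $\nu$. Since $x'-\phi x=r-t\phi r$,
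\begin{equation}\label{eq:defect}\int_0^1\frac{|x'-\phi x|}{|x|}\dd t\leq2(1+C)\e^C\frac{|r|}{|v|}\leq L-C.\end{equation}
Hence $x_{\nu,v}\in\Lambda_L$.

Let $P$ be the open set of those $\nu$ for which $|\nu v-Tv|<\varepsilon$ holds with some unit vector $v$. With such a $v$, we define
\[\lambda_\phi(\nu)=\lambda(x_{\nu,v}).\]
This does not depend on $v$. To see it, note that $\lambda(x_{\nu,v})$ is constant along any path of nonzero vectors with $|r|\leq3\varepsilon|v|$, because its exponential is. Let $v_0,v_1$ be two choices, and let $f$ be a functional with $f(v_0)=|f|=1$. After rotating $v_1$ by a complex unit, we have $f(v_1)\geq0$. Then $v_s=(1-s)v_0+sv_1$ satisfies
\[|v_s|\geq\max(1-s,2s-1)\geq\tfrac13,\qquad|\nu v_s-Tv_s|<\varepsilon\leq3\varepsilon|v_s|,\]
as required. Locally in $\nu$ the same $v$ can be used, so $\lambda_\phi$ is a branch of $\log$ on $P$.

\emph{Step 3: the boundary of the spectrum.} Let $\nu\in\partial\spec T$. There are unit vectors $v_n$ with $\nu v_n-Tv_n\to0$; in particular, $\nu\in P$. For large $n$, let $x_n=x_{\nu,v_n}$ and
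\[\phi_n(t)=\phi(t)+\bigl(x_n'(t)-\phi(t)x_n(t)\bigr)\otimes g_{x_n(t)},\]
with $g$ as in \eqref{eq:g}. Then $x_n'=\phi_nx_n$, and $\phi_n\to\phi$ in $\M$ by \eqref{eq:defect}. Using \eqref{eq:agree} and \eqref{eq:cont}, we obtain
\[\lambda_\phi(\nu)=\lambda(x_n)=l(\phi_n,\nu)\longrightarrow l(\phi,\nu).\]
Thus $\lambda_\phi=l(\phi,\cdot)$ on $\partial\spec T$.

\emph{Step 4: continuation.} The set $S=P\cup\spec T$ is open, since $P\supset\partial\spec T$. It is the union of the relatively closed sets $\spec T$ and $S\setminus\intt\spec T\subset P$, which meet in $\partial\spec T$. By Step 3, $l(\phi,\cdot)$ on the first set and $\lambda_\phi$ on the second one define a branch $\tilde l$ of $\log$ on $S$. It agrees with $l_\phi$ on $\spec T$, and hence on a neighborhood of $\spec T$.

For $\nu\notin S$ we have $\|(\nu\Id-T)^{-1}\|\leq1/\varepsilon$. Therefore $\spec T'\subset S$ whenever $\|T'-T\|<\varepsilon$. Put $\delta=\min(1,\varepsilon\e^{-2C-1})$. By \eqref{eq:basic}, the function
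\[\psi\mapsto\tilde l(U(\psi))\]
is defined and holomorphic on the ball $\|\psi-\phi\|_1<\delta$. By \eqref{eq:calc}, it agrees with $\mu$ near $\phi$. The number $\delta$ does not depend on $\phi$.

Finally, let $\|\chi\|_1=1$. The function $z\mapsto\mu(z\chi)$ is holomorphic for $|z|<C$. We have shown that it continues to the disk of radius $\delta$ around any point $z_0$ with $|z_0|<C$. If two such disks meet, their intersection is convex and meets $\{|z|<C\}$, so the continuations agree there. The function is therefore holomorphic for $|z|<C+\delta$, and its Taylor series $\sum\mu_k(z\chi)$ converges there. This contradicts the definition of $C$.
\end{proof}

\begin{cor}\label{cor:dual}
(a) If $\mathfrak Y$ is finitely representable in $\X$, then $\Cr(\mathfrak Y)\geq\Cr(\X)$. In particular, this applies to all closed subspaces, complemented or not.

(b) $\Cr(\X^*)=\Cr(\X)$, and hence $\W(\X^*)=\W(\X)$.
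\end{cor}
\begin{proof}
(a) follows from Lemma \ref{lem:local}. For (b), put $\phi^\dagger(t)=\phi(1-t)^*$. Then $U(\phi^\dagger)=U(\phi)^*$, so $\mu_k(\phi^\dagger)=\mu_k(\phi)^*$. This gives $\Cr(\X)\geq\Cr(\X^*)\geq\Cr(\X^{**})$. By local reflexivity and (a), $\Cr(\X^{**})\geq\Cr(\X)$.
\end{proof}

\section{$L^p$ spaces}\label{sec:Lp}

Loops with negative multiplier give estimates for the width in both directions.

\begin{lemma}\label{lem:neg}
Let $\W(\X)<L<\infty$. Then there are $a\in[-1,1]$ and a continuous, piecewise $C^1$ curve $y:\mathbb R\to\X\setminus\{0\}$, lying in a finite dimensional subspace, such that
\[y(\tau+L)=-y(\tau),\qquad|y'+ay|\leq|y|.\]
\end{lemma}
\begin{proof}
A sweepout in $\Lambda_L$ contains a loop $x$ with $\nu(x)<0$. We may assume that $x$ is $C^1$ and finite dimensional. Use the new parameter
\[\tau=\int_0^t\left(\frac{|x'|}{|x|}+L-\ell(x)\right)\in[0,L].\]
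Then $|\mathrm dx/\mathrm d\tau|\leq|x|$, so $\nu(x)=-\e^{aL}$ with $|a|\leq1$. Take $y=\e^{-a\tau}x$, and extend it antiperiodically.
\end{proof}

\begin{lemma}\label{lem:conj}
Assume that $\X$ has a conjugate-linear isometric involution $v\mapsto\bar v$. If $x=\bar x$ is a loop with $\nu(x)<0$, then $\W(\X)\leq\ell(x)$.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{lem:lambda} applies with some $L>\ell(x)$. By uniqueness, $\lambda(\bar y)=\overline{\lambda(y)}$ for all $y\in\Lambda_L$. Then $\lambda(x)$ is real, although $\e^{\lambda(x)}<0$.
\end{proof}

Let $1<p<\infty$ and $q=p/(p-1)$. Euler's beta integral gives
\begin{equation}\label{eq:pip}
\pi_p=2(p-1)^{1/p}\int_0^1\frac{\mathrm du}{(1-u^p)^{1/p}}=\int_{-\infty}^\infty\frac{\mathrm du}{1+(p-1)|u|^q}.
\end{equation}
This is the classical constant of the $p$-sine function, see Lindqvist \cite{Li}. We need Wirtinger's inequality with an extra term. The Riccati substitution in the proof is standard, cf.~Beesack \cite{Bee}.

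\begin{lemma}\label{lem:wirt}
Let $a\in\mathbb R$, and let $y:\mathbb R\to\mathbb C$ be continuous and piecewise $C^1$, with $y(\tau+L)=-y(\tau)$. Then
\[\int_0^L|y'+ay|^p\geq\left(\frac{\pi_p}L\right)^p\int_0^L|y|^p.\]
\end{lemma}
\begin{proof}
The mean value of $|\Rea(\e^{\ii\theta}\zeta)|^p$ over $\theta$ is a constant multiple of $|\zeta|^p$. So we may assume that $y$ is real. Then $y$ has a zero, and after a translation $y(0)=y(L)=0$.

Let $0<c<\pi_p/L$ and $Q(u)=c^p+(p-1)|u|^q-pau$. We claim that $u'=-Q(u)$ has a solution on the whole of $[0,L]$. If $Q$ has a zero, take a constant solution. Otherwise $Q>0$. Pairing $u$ with $-u$, and using the convexity of $1/\xi$ and \eqref{eq:pip}, we find that the lifetime of a maximal solution is
\[\int_{-\infty}^\infty\frac{\mathrm du}{Q(u)}\geq\int_{-\infty}^\infty\frac{\mathrm du}{c^p+(p-1)|u|^q}=\frac{\pi_p}c>L.\]

Apply Young's inequality $|\xi|^p\geq p\xi\eta-(p-1)|\eta|^q$ with $\xi=y'+ay$ and $\eta=u|y|^{p-1}\sgn y$. It yields
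\[|y'+ay|^p\geq u\,(|y|^p)'+\bigl(pau-(p-1)|u|^q\bigr)|y|^p=(u|y|^p)'+c^p|y|^p.\]
Integrate over $[0,L]$, and let $c\nearrow\pi_p/L$.
\end{proof}

\begin{theorem}\label{th:Lp}
If $\X$ is an $L^p$ space, $1<p<\infty$, then $\Cr(\X)\geq\pi_p$. If $\X$ is infinite dimensional, then $\Cr(\X)=\pi_p$.
\end{theorem}
\begin{proof}
Let $L>\W(\X)$ be finite, and take $a,y$ from Lemma \ref{lem:neg}. Apply Lemma \ref{lem:wirt} at each point of the underlying measure space, and integrate. (Nieuwenhuis, Robinson, Steinerberger \cite{NRS} use Wirtinger's inequality similarly for periodic orbits in $L^p$.) In terms of the norm of $\X$, we get
\[\left(\frac{\pi_p}L\right)^p\int_0^L|y|^p\leq\int_0^L|y'+ay|^p\leq\int_0^L|y|^p.\]
So $L\geq\pi_p$, which proves $\W(\X)\geq\pi_p$.

For the upper bound, let $S:[0,\pi_p/2]\to[0,1]$ be the inverse of
\[\sigma\mapsto(p-1)^{1/p}\int_0^\sigma(1-u^p)^{-1/p}\dd u.\]
Extend it to a $C^1$ function on $\mathbb R$ by $S(\pi_p-\tau)=S(\tau)=-S(\tau+\pi_p)$. On $(0,\pi_p/2)$ it satisfies $(p-1)(S')^p+S^p=1$, and hence $((S')^{p-1})'=-S^{p-1}$. Multiplying by $S$ and integrating by parts, we see that $|S'|^p$ and $|S|^p$ have the same mean value. Consider the real loops
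\begin{equation}\label{eq:xn}x_n(t)=\bigl(S(\pi_p(t+j/n))\bigr)_{j=1}^n\in\ell_p^n,\qquad\nu(x_n)=-1.\end{equation}
By the convergence of Riemann sums, $|x_n'|/|x_n|\to\pi_p$ uniformly in $t$. Lemma \ref{lem:conj} gives $\limsup\W(\ell_p^n)\leq\pi_p$. An infinite dimensional $L^p$ space contains every $\ell_p^n$ isometrically, so $\W(\X)\leq\pi_p$. Now apply Theorem \ref{th:main}.
\end{proof}

For example, $\pi_2=\pi$, $\pi_3=\pi_{3/2}\approx3.047$ and $\pi_4=\pi_{4/3}\approx2.924$. As $p\to1$ or $p\to\infty$, $\pi_p$ tends to $2$.

\section{The extremal cases}\label{sec:ext}

The following planar inequality was conjectured by Faifman \cite{F} and proved by Bernig \cite{Be}. We include a short proof.

\begin{lemma}\label{lem:plane}
Let $v,w$ be a basis of a real normed plane, and $x(t)=v\cos\pi t+w\sin\pi t$. Then
\[\int_0^1\frac{\dist(x',\mathbb Rx)}{|x|}\dd t\leq\pi,\]
and equality implies that the norm is Euclidean.
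\end{lemma}
\begin{proof}
Identify the plane with $\mathbb R^2$ using the basis. Let $K$ be the unit ball, $K^\circ$ its polar, and $r_K,r_{K^\circ}$ their radial functions. For $e(\theta)=(\cos\theta,\sin\theta)$ we have $1/|e|=r_K(\theta)$ and $\dist(e',\mathbb Re)=r_{K^\circ}(\theta+\frac\pi2)$. Thus the integral is
\[\int_0^\pi r_K(\theta)\,r_{K^\circ}(\theta+\tfrac\pi2)\dd\theta\leq\sqrt{\operatorname{area}K\cdot\operatorname{area}K^\circ}.\]
By the Blaschke--Santal\'o inequality (see Schneider \cite{Sch}), the right side is at most $\pi$, with equality only if $K$ is an ellipse.
\end{proof}

\begin{theorem}\label{th:hilb}
$\Cr(\X)\leq\pi$, with equality if and only if $\X$ is a Hilbert space.
\end{theorem}
\begin{proof}
Let $v,w$ be linearly independent over $\mathbb C$. For $s,t\in[0,1]$ put
\[w_s=w\sin\pi s+\ii v\cos\pi s,\qquad x_s(t)=v\cos\pi t+w_s\sin\pi t.\]
The loops $\e^{\ii\pi(2s-1)t}x_s(t)$ are constant for $s=0,1$, and their multipliers are $\e^{2\pi\ii s}$. So they form a sweepout, with projective lengths $\lp(x_s)$. For $0<s<1$, Lemma \ref{lem:plane} gives
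\begin{equation}\label{eq:two}\lp(x_s)\leq\int_0^1\frac{\dist(x_s',\mathbb Rx_s)}{|x_s|}\dd t\leq\pi.\end{equation}
Therefore $\W(\X)\leq\pi$. For Hilbert spaces, equality is the case $p=2$ of Theorem \ref{th:Lp}.

Assume that $\W(\X)=\pi$, and let $F$ be a two-dimensional complex subspace. Choose a unit vector $v\in F$ at which the norm of $F$ is differentiable. Then there is only one $f\in F^*$ with $f(v)=|f|=1$. Let $w$ be any unit vector in $\ker f$.

In the corresponding sweepout, both inequalities \eqref{eq:two} must be equalities for some $0<s<1$. So the real plane $\mathbb Rv+\mathbb Rw_s$ is Euclidean. Moreover, the two continuous integrands coincide, and at $t=\frac12$ this means that
\[\dist(v,\mathbb Cw_s)=\dist(v,\mathbb Rw_s).\]
The right side equals $1$, since $\Rea f(v)=1$ and $\Rea f(w_s)=0$. By the Hahn--Banach theorem, some functional of norm $1$ on $F$ is $1$ at $v$ and $0$ at $w_s$. It must be $f$. As $f(w_s)=\ii\cos\pi s$, we conclude that $s=\frac12$ and $w_s=w$.

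Thus $v,w$ is an orthonormal basis of a Euclidean plane, and $|\alpha v+\beta w|^2=\alpha^2+\beta^2$ for real $\alpha,\beta$. The same holds with $\e^{\ii\theta}w$ in place of $w$. By homogeneity, $|\alpha v+\beta w|^2=|\alpha|^2+|\beta|^2$ for all complex $\alpha,\beta$. Since $F$ was arbitrary, $\X$ satisfies the parallelogram law.
\end{proof}

Recall that $\X$ is super-reflexive if every space finitely representable in it is reflexive. We use the characterization by $J$-convexity, due to James, Sch\"affer and Sundaresan (\cite{SS}, \cite{JS}; see also Wenzel \cite{We}). It says that a real or complex Banach space fails to be super-reflexive if and only if, for every $n$ and $\varepsilon>0$, its unit ball contains vectors $v_1,\ldots,v_n$ with
\begin{equation}\label{eq:J}|v_1+\ldots+v_k-v_{k+1}-\ldots-v_n|\geq n-\varepsilon\qquad(1\leq k\leq n).\end{equation}

\begin{theorem}\label{th:sr}
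$\Cr(\X)\geq2$, with strict inequality if and only if $\X$ is super-reflexive.
\end{theorem}
\begin{proof}
Let $L>\W(\X)$ be finite. Take $a,y$ from Lemma \ref{lem:neg}, normalized by $\max|y|=1$. Antiperiodicity gives
\[y(\tau)=\int_0^L\kappa(\sigma)\,(y'+ay)(\tau-\sigma)\dd\sigma,\qquad\kappa(\sigma)=\frac{\e^{-a\sigma}}{1+\e^{-aL}}.\]
At a point $\tau_0$ with $|y(\tau_0)|=1$ we obtain
\begin{equation}\label{eq:flat}1\leq\int_0^L\kappa(\sigma)|y(\tau_0-\sigma)|\dd\sigma\leq\int_0^L\kappa=\frac{\tanh(aL/2)}a\leq\frac L2,\end{equation}
where the quotient means $L/2$ if $a=0$. Hence $\W(\X)\geq2$, in accordance with \cite{MO}.

Assume that $\W(\X)=2$, and let $L\searrow2$. By \eqref{eq:flat}, $a\to0$ and $\int_0^L(1-|y|)\to0$. Since $|y'|\leq1+|a|\leq2$, it follows that $\min|y|\to1$. For a fixed $n$, the vectors
\[v_j=\frac n{L(1+|a|)}\bigl(y(jL/n)-y((j-1)L/n)\bigr)\]
lie in the unit ball. The $k$th sum in \eqref{eq:J} is $\frac{2n}{L(1+|a|)}\,y(kL/n)$, and its norm tends to $n$. So $\X$ is not super-reflexive.

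Conversely, assume \eqref{eq:J}, with $n$ large and $\varepsilon$ small. Let $f_k$ be a norming functional of the $k$th sum, and let $f_0=-f_n$. Then $f_k(v_j)$ is within $\eta=\sqrt{2\varepsilon}$ of $1$ for $j\leq k$, and within $\eta$ of $-1$ for $j>k$. For $|\nu|=1$, let $x_\nu$ be the polygon which passes at time $k/n$ through
\[y_k=\nu(v_1+\ldots+v_k)+v_{k+1}+\ldots+v_n\qquad(0\leq k\leq n).\]
Every point of the chord from $\nu$ to $\pm1$ has modulus at least $|\nu\pm1|/2$. Testing $y_k$ with $f_k$ and with $f_n$, we therefore get
\[|y_k|\geq n(m-\eta),\qquad\text{where }m=\tfrac12\max(|\nu-1|,|\nu+1|)\geq1/\sqrt2.\]
Each edge has length at most $|\nu-1|\leq2m\leq2$. So $x_\nu$ is a loop with multiplier $\nu$, and
\begin{equation}\label{eq:poly}\ell(x_\nu)\leq\frac{2nm}{n(m-\eta)-1}\leq\frac2{1-\sqrt2(\eta+1/n)}.\end{equation}
For $\nu=1$ the loop is constant. As $\nu$ runs around the unit circle, we obtain a sweepout. Hence $\W(\X)\leq2$.
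\end{proof}

\begin{remark}
The radius is thus $2$ on infinite dimensional $L^1$, $L^\infty$ and $C(K)$ spaces, and on the trace class. It is greater than $2$ in every Banach algebra which acts isometrically on a super-reflexive space. By the regular representation, this includes the finite dimensional algebras of \cite{L1E}, as well as the operator algebras on uniformly convex spaces considered in \cite{L1A}.\hfill$\triangle$
\end{remark}

\section{Real spaces and counterexamples}\label{sec:real}

In this section $\X$ is a real Banach space, and $\Cr(\X)$ is defined using real operators. Loops and their logarithmic length are defined as before. The next lemma rests on the familiar fact that a simple negative eigenvalue excludes a real logarithm, which is also the source of the examples in \cite{L1E}.

\begin{lemma}\label{lem:real}
If $x$ is a loop in $\X$ with $\nu(x)<0$, then $\Cr(\X)\leq\ell(x)$.
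\end{lemma}
\begin{proof}
Let $L>\ell(x)$, $v=x(0)$ and $\nu=\nu(x)$. The construction of Lemma \ref{lem:control} gives $\phi\in\M_L$ with $U(\phi)v=\nu v$. Its values have rank at most one, so $U(\phi)-\Id=\int\phi(t)U(\phi,t)\dd t$ is compact. Let $P=\Id-v\otimes g_v$. For small $\varepsilon>0$, the operator $T=\e^{\varepsilon P}U(\phi)$ is $U(\psi)$ for some $\psi\in\M_L$, obtained by concatenation. It still satisfies $Tv=\nu v$.

On $\X/\mathbb Rv$, the operator $U(\phi)$ induces a compact perturbation of the identity, which has at most countably many eigenvalues. The operator induced by $T$ is $\e^\varepsilon$ times this one. So we can choose $\varepsilon$ such that $\ker(T-\nu\Id)=\mathbb Rv$.

If the Magnus expansion of $\psi$ converged, its sum $M$ would commute with $T=\exp M$. Then $Mv=cv$ with a real $c$, and $\e^c=\nu<0$, which is impossible.
\end{proof}

\begin{theorem}\label{th:real}
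Theorems \ref{th:Lp}, \ref{th:hilb} and \ref{th:sr} also hold for real Banach spaces.
\end{theorem}
\begin{proof}
For the lower bounds, let $\X_p$ be the complexification of $\X$ with the norm
\[|v+\ii w|=\left(\int_0^{2\pi}|v\cos\theta+w\sin\theta|^p\dd\theta\right)^{1/p}.\]
Real operators extend to $\X_p$ with the same norm, so $\Cr(\X)\geq\Cr(\X_p)\geq2$. If $\X$ is super-reflexive, then so is $\X_2\cong\X\oplus\X$. If $\X$ is a real $L^p$ space, then $\X_p$ is the complex one, up to a constant factor in the norm. The case $p=2$ covers the Hilbert spaces.

For the upper bounds we use Lemma \ref{lem:real}. On $L^p$ spaces, take the loops \eqref{eq:xn}. On spaces which are not super-reflexive, take the polygon $x_{-1}$ of \eqref{eq:poly}. In general, take the loop of Lemma \ref{lem:plane} in a plane of $\X$, and replace it by $x^u$ with a real $u$, as in Lemma \ref{lem:lift}. Its multiplier stays negative, and $\ell(x^u)$ can be made arbitrarily close to the integral in Lemma \ref{lem:plane}. Hence $\Cr(\X)\leq\pi$, and the inequality is strict if some plane in $\X$ is not Euclidean.
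\end{proof}

\begin{example}
In the real space $\ell_1^n$, start from $(1,\ldots,1)$, and move the coordinates linearly to $-1$, one after the other. Each move has logarithmic length $2\log\frac n{n-1}$. Therefore
\[\Cr(\ell_1^n)\leq2n\log\frac n{n-1},\]
which is smaller than the cumulative norm $\frac{2n}{n-1}$ of the examples in \cite{L1E}. For $n=2$ the bound is $4\log2\approx2.773$, half of the quotient girth of the square in \cite{F}. So real $2\times2$ matrices do admit counterexamples of cumulative norm below $\pi$. By Theorem \ref{th:real}, they do so for every non-Euclidean operator norm.\hfill$\diamondsuit$
\end{example}

\begin{remark}
Some questions are left open. We do not decide convergence at cumulative norm exactly $\Cr(\X)$; for Hilbert spaces, see \cite{L2}. Theorem \ref{th:main} uses complex scalars, and we have no formula for a general real space. The universal radius for Banach--Lie algebras, which lies between $2.427$ and $4$ by Lakos \cite{L3}, is not determined by our results.\hfill$\triangle$
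\end{remark}

\end{document}
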